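\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal annuli and link invariants in ALH manifolds]{Counts of minimal annuli in asymptotically locally hyperbolic four-manifolds are not link invariants}
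\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Fine's conjecture that signed counts of minimal surfaces in hyperbolic $4$-space are isotopy invariants of the link at infinity. In every conformally compact asymptotically locally hyperbolic four-manifold, and for every $k\geq0$, there is an open set of Hopf links bounding exactly $2k$ non-embedded minimal annuli. These annuli are nondegenerate and have the same self-intersection number and the same sign. Barriers and a mass estimate at conformal infinity force every such annulus to be two discs joined by a small neck, and a gluing argument counts the necks.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^4,g)$ be a smooth conformally compact asymptotically locally hyperbolic manifold. Thus, for a defining function $\rho$, the metric $\rho^2g$ extends smoothly to $\overline M$ and $d\rho$ has unit length for it along $\partial M$. A link in $\partial M$ is boundary data for the asymptotic Plateau problem, and one may ask whether the number of solutions depends only on its isotopy class.

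Fine \cite{Fine} developed this idea in $\HH^4$. He proved that the minimal surfaces of a given topological type with $C^{2,\alpha}$ ideal boundary form a Banach manifold, that the map $\beta$ to the space of links is Fredholm of index zero, and that the signed count of minimal discs is a knot invariant. For other surfaces, $\beta$ fails to be proper over the \emph{bad} links. These are the limits of links whose minimal fillings develop nodes. Fine conjectured that the bad links have codimension two, so that the signed count in each topological type and each self-intersection number is a link invariant \cite[Sections~1.1 and~1.3]{Fine}, \cite{FineNotes}. His test case is the count of annuli bounded by a Hopf link. He also proposed extending the construction to other asymptotically hyperbolic four-manifolds, and suggested a relation with the HOMFLYPT polynomial by analogy with \cite{ES}.

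We show that invariance fails in the test case, whatever the ambient manifold. All surfaces are oriented compatibly with their boundary.

\begin{theorem}\label{thm:main}
Let $(M^4,g)$ be smooth, conformally compact and asymptotically locally hyperbolic, and fix an oriented coordinate ball in $\partial M$. For every $k\geq0$ there is a nonempty $C^2$-open set $\mathcal U_k$ of positive Hopf links in this ball, each of which bounds exactly $2k$ minimal annuli that are not embedded. These $2k$ annuli
\begin{enumerate}[label=\textup{(\alph*)}]
\item are immersed and nondegenerate,
\item have self-intersection number one,
\item all have the same Morse index.
\end{enumerate}
\end{theorem}

An embedded annulus has self-intersection number zero. So with the usual sign $(-1)^{\mathrm{index}}$, the count of annuli of self-intersection number one is $\pm2k$ on $\mathcal U_k$. In hyperbolic space no other orientation of the moduli space avoids this.

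\begin{corollary}\label{cor:fine}
For $M=\HH^4$ the sets $\mathcal U_k$ can be chosen so that, for every orientation of the determinant line of $d\beta$, the signed count of minimal annuli of self-intersection number one equals $\pm2k$ at each $C^{2,\alpha}$ link in $\mathcal U_k$. If $k\neq k'$, every $C^{2,\alpha}$ isotopy from $\mathcal U_k$ to $\mathcal U_{k'}$ passes through a bad link. In particular, the bad links do not have codimension two, and Fine's conjecture is false.
\end{corollary}

Degree theory for minimal surfaces goes back to Tomi--Tromba \cite{TT} and White \cite{White}, and was brought to $\HH^3$ by Alexakis--Mazzeo \cite{AM}. In $\HH^4$, Nguyen \cite{Nguyen} found annuli that degenerate to two transverse planes. That degeneration has codimension two and motivated the conjecture. Ours occurs where two minimal discs have a tangent line in common, and the neck is one of the catenoids of Hoffman--Osserman \cite{HO}. Schettini Gherardini and Usula \cite{SU} have given numerical evidence for the relation with the HOMFLYPT polynomial. Their computations concern discs and do not conflict with our results. Remark~\ref{rem:scope} states what we leave open.

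Constructing annuli is not enough to disprove invariance, because other solutions could cancel them. To find all solutions we use the method by which Wood \cite{Wood} recently extended Anderson's existence theorem \cite{Anderson} to asymptotically locally hyperbolic manifolds. There, functions $b/\rho$ solve the static equation to leading order and serve as barriers. A weighted first variation bounds the mass in the compactified metric, and the boundary identity for currents in the compactification keeps limits from disappearing. Here the barriers confine every filling of a small link to a nearly hyperbolic region, regardless of the interior of $M$. A sharp form of the mass estimate then shows that a non-embedded annulus looks like a union of planes at every scale, even as the two components of the link come together. The boundary identity assigns one plane to each half of the annulus.

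In $\HH^4$ itself the sharp estimate is the monotonicity formula of Anderson and Nguyen \cite{Anderson,Nguyen}, and its use at double points follows Ekholm--White--Wienholtz \cite{EWW}. The gluing combines three familiar devices. These are matching of Cauchy data as in \cite{MPP}, splitting one equation into two with a cutoff as in \cite{HT}, and a balancing condition for the neck as in \cite{Traizet}.

Section~\ref{sec:prelim} introduces the links. Section~\ref{sec:barriers} contains the barriers, the mass estimate and the description of non-embedded annuli. Section~\ref{sec:neck} solves the equations for the neck, and Section~\ref{sec:count} completes the count.

\section{Preliminaries}\label{sec:prelim}

A \emph{filling} of an oriented link $L\subset\partial M$ is a continuous map from a compact connected bordered Riemann surface to $\overline M$ with two properties. It restricts to a conformal harmonic map from the interior to $M$. It takes a neighborhood of the boundary homeomorphically onto a $C^1$ surface, transverse to $\partial M$, with oriented boundary $L$. Branch points are allowed, and fillings are counted up to reparametrization. A filling that is not embedded has a point of density at least two. The self-intersection number of an immersed filling is the signed number of double points after a small interior perturbation.

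An immersed filling is \emph{nondegenerate} if it has no nonzero bounded normal Jacobi field. The annuli we construct have bounded geometry, and their Jacobi operators are $-\Delta^\perp+Q$ with $Q\geq1$ outside a compact set. So bounded and $L^2$ Jacobi fields coincide, and the spectrum below $1$ is discrete. The Morse index is therefore finite and is constant along continuous families of nondegenerate annuli. We refer to \cite{Simon} for varifolds and currents, including the constancy theorem and Allard's compactness and regularity theorems.

Write $\HH^4=(\BB,g_0)$, where $\BB\subset\R^4$ is the unit ball, $\rho=(1-|x|^2)/2$, and $g_0=\rho^{-2}h_0$ with $h_0$ Euclidean. We call $g=\rho^{-2}h$ \emph{$\delta$-close} if $h\in C^1(\overline\BB)\cap C^\infty(\BB)$ and
\[
|d\rho|_h=1\text{ on }S^3,\qquad |h-h_0|\leq\delta,\qquad |\partial^mh|\leq\delta\rho^{1-m}\quad(1\leq m\leq10).
\]
In that case
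\begin{equation}\label{eq:uniform}
\norm{g-g_0}_{C^{10}(g_0)}\leq C\delta,
\end{equation}
and \eqref{eq:uniform} is preserved by the isometries of $g_0$.

Let $P_1=\{x_3=x_4=0\}$ and $P_2=\{x_2=x_4=0\}$, oriented by $e_1\wedge e_2$ and $e_1\wedge e_3$. They meet along the geodesic $\ell(t)=\tanh(t/2)e_1$. Let $T_t$ be the hyperbolic translation by $t$ along $\ell$. Fix a cosine polynomial
\begin{equation}\label{eq:psi}
\psi(\theta)=\sum_mc_m\cos m\theta,\qquad \psi(0)>0>\psi(\pi),
\end{equation}
and let $L_{\eps,\psi}=K_1\cup K_2$, where
\[
K_1=\partial P_1,\qquad K_2=\Bigl\{\frac{(\cos\theta,0,\sin\theta,\eps\psi(\theta))}{\sqrt{1+\eps^2\psi(\theta)^2}}\Bigr\}.
\]
The Euclidean distance between $K_1$ and $K_2$ is at least $c\eps$. Condition \eqref{eq:psi} is convex, and $\psi=\cos\theta$ gives two great circles. Hence all these links are isotopic Hopf links. We orient $\BB$ so that their linking number is $1$.

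In geodesic polar coordinates on $P_2$, the function
\[
\Phi=\sum_mc_m(m+\cosh r)\tanh^m(r/2)\cos m\theta
\]
solves $\Delta\Phi=2\Phi$. Moreover $\rho\Phi$ is smooth up to the boundary, where it equals $\psi$. The count of annuli will be governed by
\begin{equation}\label{eq:phi}
\phi(t):=\Phi(\ell(t))=\sum_mc_m(m+\cosh t)\tanh^m(t/2).
\end{equation}
Note that $|\phi'(t)|/\cosh t$ has nonzero limits as $t\to\pm\infty$.

Whenever $L_{\eps,\psi}$ is under discussion, $\eps$ is small and $g$ is $\delta$-close with $\delta=\eps^6$. Constants are locally uniform in the coefficients of $\psi$. We put
\[
B=\{|x|\leq1/2\},\qquad \mu=\eps\cosh t.
\]

\begin{lemma}\label{lem:discs}
The following hold for $j=1,2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K_j$ bounds a minimal disc $D_j$ with second fundamental form $O(\eps)$, which is $O(\eps)$-close to $P_j$ in the Euclidean Lipschitz norm. If $\mu$ is small, then in $\{|x|<3/4\}$ the discs $T_t^{-1}D_1$ and $T_t^{-1}D_2$ are the Euclidean normal graphs over $P_1$ and $P_2$ of
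\[
0\qquad\text{and}\qquad \eps\rho\,(\Phi\circ T_t)\,e_4,
\]
up to errors $O(\mu^2)$ in $C^4$.
\item Let $\mu$ be small, and let $\gamma$ be close in $W^{7/4,4}$ to the standard parametrization of $P_j\cap\partial B$. Then $\gamma$ is the inner boundary of a unique $T_t^*g$-minimal surface $E_j(\gamma)$ that is uniformly locally $W^{2,4}$-close to $T_t^{-1}D_j\setminus B$. Its tangent plane along $\gamma$ is a $C^2$ function of $\gamma$ with values in $W^{3/4,4}$. As $\mu\to0$, this function converges in $C^2$ to the one for $(P_j,g_0)$. For bounded $t$ it is smooth in $(\gamma,t,\eps)$ when $g=g_0$, and passing from $g_0$ to $g$ changes it by $O(\delta)$ in the $C^2$ norm in $(\gamma,t)$.
\item These surfaces are $C^1$ up to $S^3$ and transverse to it. If $g=g_0$, they are $C^{2,\alpha}$ up to $S^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose diffeomorphisms $F_\eps$ of $\overline\BB$, smooth in $\eps$, that preserve $\rho$ and satisfy $F_0=\mathrm{id}$ and $F_\eps(\partial P_j)=K_j$. In the norm of \eqref{eq:uniform}, $F_\eps^*g_0$ depends smoothly on $\eps$ and differs from $F_\eps^*g$ by $O(\delta)$. The Jacobi operator $-\Delta+2$ of $P_j$ is invertible on bounded H\"older sections by the maximum principle. The implicit function theorem gives an $F_\eps^*g$-minimal normal graph over $P_j$ of size $O(\eps)$, and $D_j$ is its image under $F_\eps$. For $g=g_0$, the normal velocity of $D_2$ at $\eps=0$ is a Jacobi field at bounded distance from $\rho\Phi e_4$, hence equal to it. Since $\rho^{-1}$ is comparable to $\cosh t$ near $\ell(t)$, Taylor's theorem gives (a).

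For (b), pull back by $T_t^{-1}F_\eps T_t$, which is $O(\mu)$-close to the identity near $B$. Extend the displacement of the boundary curve linearly to a compactly supported vector field along $P_j\setminus B$. Add an unknown normal section with zero boundary values. The Dirichlet problem for $-\Delta+2$ is invertible in uniformly local Sobolev spaces, so the implicit function theorem applies with the curve and the metric as parameters. For bounded $t$ we may instead identify the domains by compactly supported diffeomorphisms, which gives the dependence on $t$.

For (c), rescale about points tending to $S^3$. The metrics converge to a hyperbolic metric. The surfaces subconverge smoothly to a minimal graph bounded by a line, which is a totally geodesic half-plane by the convex hull property. So the tangent planes extend continuously to $S^3$.

Now let $g=g_0$. The curve $K_2$ is smooth and star-shaped in the ideal boundary of $\{x_2=0\}\cong\HH^3$. It therefore bounds a unique minimal surface, and this surface is $C^{2,\alpha}$ up to the boundary \cite{HL,Lin}. Near infinity $E_j(\gamma)$ is a small normal graph over the disc, and the graph function solves a small perturbation of $(-\Delta+2)v=0$. For $0<\nu<2$,
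\[
(-\Delta+2)(\cosh r)^{-\nu}\geq(2-\nu)(1+\nu)(\cosh r)^{-\nu}.
\]
Hence the perturbed operator is also invertible with weight $\rho^{1+\alpha}$, and $v=O(\rho^{1+\alpha})$ with its hyperbolic derivatives. The Euclidean displacement is then $C^{2,\alpha}$.
\end{proof}

The \emph{visual length} $\Lambda_p(K)$ of a curve $K\subset S^3$ is its Euclidean length after an isometry has moved $p$ to $0$. In half-space coordinates $(y_0,y')$, with $y_0>0$ and $p=(p_0,p')$, it equals
\[
\int_K\frac{2p_0\,ds}{p_0^2+|p'-y'|^2}.
\]
A round circle has visual length at most $2\pi$, with equality exactly when $p$ lies on the plane it spans.

\begin{lemma}\label{lem:links}
We have $\Lambda_p(L_{\eps,\psi})\leq4\pi+C\eps^2$ for all $p$.

Let $\eps_i\to0$, let $x_i\in\BB$, and let $S_i$ be isometries of $g_0$ with $S_i(x_i)=0$. Along a subsequence, $S_iK_j$ converges to a round circle or a point $C_j$, and the visual lengths converge. If $C_j$ is a circle, $S_iD_j$ converges to the plane $\Pi_j$ spanned by it. Otherwise $S_iD_j$ leaves every compact set, and we put $\Pi_j=\emptyset$. Furthermore:
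\begin{enumerate}[label=\textup{(\alph*)}]
\item if $C_1$ and $C_2$ are both circles, they meet orthogonally in at most two points, and $\eps_i=O(\rho(x_i))$;
\item if $0\in\Pi_1\cap\Pi_2$, then $\eps_i=o(\rho(x_i))$ and $\dist(x_i,\ell)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send a point of $K_j$ to infinity by an inversion. This reflects each unit tangent in the direction of the chord from that point. Both directions are within $C\eps$ of those of a round circle. So the image is a graph over a line with slope $O(\eps)$, and the integral above is at most $2\pi(1+C\eps^2)$. The same picture gives convergence of the visual lengths, by dominated convergence.

The other claims are clear if $x_i$ is bounded. If $x_i\to\xi\in S^3$, dilate about $x_i$ by $1/\rho(x_i)$. The ball converges to a half-space. Each $K_j$ escapes to infinity or converges to a line parallel to the tangent of $\partial P_j$ at $\xi$, and in the latter case $D_j$ converges to the orthogonal half-plane. Two lines occur only if $\xi=\pm e_1$. They are then parallel to $e_2$ and $e_3$, at distance at least $c\lim\eps_i/\rho(x_i)$ from each other. This proves (a). In case (b) the lines meet, so $\eps_i=o(\rho(x_i))$. Then $\Pi_j$ is also the limit of $S_iP_j$, and $\Pi_1\cap\Pi_2$ is the limit of $S_i\ell$.
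\end{proof}

\section{Barriers and mass estimates at conformal infinity}\label{sec:barriers}

We start with the barrier argument of \cite[Section~3]{Wood}, in a form that is invariant under rescaling.

\begin{lemma}\label{lem:barrier}
Let $f$ be the hyperbolic sine of the signed distance to a hyperplane in $\HH^4$. Suppose that an ambient manifold contains a neighborhood of the half-space $\{f\geq0\}$, on which $\norm{g-g_0}_{C^1(g_0)}$ is smaller than a universal constant. If the closure of this half-space misses $L$, then every filling of $L$ misses $\{f>1\}$.
\end{lemma}

\begin{proof}
For $g_0$ we have $\Hess f=fg_0$ and $|\nabla f|^2=1+f^2$. Hence $\Hess_gf>0$ on $\{f\geq1\}$. The part of the filling in this set is compact, so the maximum principle applies.
\end{proof}

The barrier hull of \cite{Wood} always contains a compact core of $M$. For a small link we can also keep the fillings out of the core, because they would have to pass through a long thin tube to reach it.

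\begin{proposition}\label{prop:confine}
There is a universal $R$ with the following property. Suppose that an ambient manifold contains the half-ball $\{|y|\leq R\}$ of the half-space model, on which $\norm{g-g_0}_{C^1(g_0)}$ is sufficiently small. Then every filling of a link in $\{|y|\leq1\}$ lies in $\{|y|<R\}$.
\end{proposition}

\begin{proof}
Put $s=\log|y|$ and $R=e^{2N+2}$, with $N$ to be chosen. Apply Lemma~\ref{lem:barrier} to the half-balls with center $\xi\in\R^3$ and radius $|\xi|/2$, for $e\leq|\xi|\leq e^{2N+1}$. It follows that $G:=|y'|^2/y_0^2\leq100$ on the part $\Sigma'$ of the filling where $|s-N-1|\leq N$. In particular $\Sigma'$ is compact.

The three components $f$ of $y'/y_0$ satisfy $\Hess f=fg_0$, and every tangent $2$-plane $P$ contains a horizontal vector. So $\tr_P\Hess G\geq2+4G$ for $g_0$, and therefore $\Delta G\geq1$ on $\Sigma'$ for $g$. The gradient and Hessian of $s$ are bounded on $\{G\leq100\}$ by dilation invariance. For large $N$, the function
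\[
G-100N^{-2}(s-N-1)^2
\]
is thus strictly subharmonic on $\Sigma'$ and nonpositive on its boundary. It is negative in the interior, so the filling misses $\{s=N+1\}$. Fillings are connected, and the claim follows.
\end{proof}

For $g=\rho^{-2}h$ and $f=b/\rho$, the conformal change formula gives the identity \cite[proof of Lemma~3.1]{Wood}
\begin{equation}\label{eq:static}
\Hess_gf-fg=\frac{\Hess_hb}{\rho}-\frac{b\Hess_h\rho}{\rho^2}-\frac{\langle d\rho,db\rangle_h}{\rho^2}h+\frac{b\,(|d\rho|_h^2-1)}{\rho^3}h.
\end{equation}
We apply it to $f_p=\cosh r$, where $r$ is the $g_0$-distance to $p$.

\begin{lemma}\label{lem:mass}
Let $g$ be $\delta$-close with $\delta$ small, and let $\Sigma$ fill a link $L$ with $\sup_p\Lambda_p(L)\leq5\pi$. For all $p\in\BB$ and $a>0$,
\begin{equation}\label{eq:mass}
\int_{\Sigma\cap\{r<a\}}\frac{2\cosh r}{\sinh^2a}+\int_{\Sigma\cap\{r>a\}}\frac{2\cosh r}{\sinh^2r}|\nabla^\perp r|^2\leq\Lambda_p(L)+C\delta(1+a^{-4}).
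\end{equation}
In particular $\Sigma\cap\{r<a\}$ has area at most $Ce^a$. In the ball model centered at $p$, the Euclidean area of $\Sigma\cap\{r>a\}$ is at most $Ce^{-a}$.
\end{lemma}

\begin{proof}
We have $f_p=b/\rho$ with $b=\rho+|x-p|^2/(2\rho(p))$. Put $d=|x-p|+\rho(p)$. Then $\rho\leq d\leq3$, the function $b$ is comparable to $d^2/\rho(p)$, and $|db|\leq Cb/d$. Also $|d\rho|_h^2-|d\rho|_{h_0}^2=O(\delta\rho)$. The right side of \eqref{eq:static} vanishes for $h_0$, so comparison with $h_0$ gives
\begin{equation}\label{eq:errors}
|\Hess_gf_p-f_pg|_g\leq C\delta f_p\frac\rho d,\qquad \bigl||\nabla f_p|_g^2-\sinh^2r\bigr|\leq C\delta f_p^2\frac\rho d.
\end{equation}

Let $\mathcal A=\sup_q\int_\Sigma f_q^{-2}$. This is finite because $\Sigma$ is $C^1$ near $S^3$. Consider the set where $d$ is comparable to $2^m\rho(p)$, and choose $q$ on the radius through $p$ with $\rho(q)$ comparable to $2^m\rho(p)$. On this set $f_q$ is comparable to $d/\rho$, and $f_p$ to $2^md/\rho$. Summing over $m\geq0$,
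\[
\int_\Sigma\frac{\rho}{d\,f_p}\leq C\mathcal A.
\]

Now take the Lipschitz vector field $Z=\nabla f_p/\max(\sinh^2r,\sinh^2a)$. By \eqref{eq:errors}, its divergence along $\Sigma$ is the integrand in \eqref{eq:mass}, up to an error at most $C\delta(1+a^{-4})\rho/(d\,f_p)$. As $s\to0$, the upper limit of its flux through $\Sigma\cap\{\rho=s\}$ is at most $\int_Lb^{-1}ds_h\leq(1+C\delta)\Lambda_p(L)$. The first variation formula gives \eqref{eq:mass} with an extra factor $1+\mathcal A$ in the error.

For $a\geq1$, this inequality bounds the area of $\Sigma\cap\{a-1\leq r<a\}$ by $Ce^a(1+\delta\mathcal A)$. Summing, we find $\mathcal A\leq C(1+\delta\mathcal A)$, so $\mathcal A\leq C$. The last assertions follow, since the Euclidean metric centered at $p$ is $(1+f_p)^{-2}g_0$.
\end{proof}

A point of density two uses up all but $O(\eps^2)$ of the visual length of $L_{\eps,\psi}$. We show next that what is left allows only a small neck.

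\begin{proposition}\label{prop:degenerate}
Let $\eps_i\to0$, and let $\Sigma_i$ be non-embedded annuli filling $L_{\eps_i,\psi}$ for $\eps_i^6$-close metrics. Along a subsequence, there are numbers $t_i$ with $\eps_i\cosh t_i\to0$ and essential simple loops in $\Sigma_i$ with the following properties. The lengths of the loops and their distances to $\ell(t_i)$ tend to zero. They cut $\Sigma_i$ into halves $\Sigma_i^1$ and $\Sigma_i^2$. Outside any ball of fixed radius about $\ell(t_i)$, the half $\Sigma_i^j$ is a normal graph over $D_j$ whose uniform $C^4$ norm tends to zero.
\end{proposition}

\begin{proof}
Let $p_i$ be a point of density at least two. The curvature is negative by \eqref{eq:uniform}. So the usual monotonicity formula shows that the first term of \eqref{eq:mass}, with $p=p_i$ and $a=\eps_i$, is at least $4\pi-C\eps_i^2$. Thus $\Lambda_{p_i}\to4\pi$, and Lemma~\ref{lem:links} gives
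\begin{equation}\label{eq:deficit}
\eps_i=o(\rho(p_i)),\qquad\int_{\Sigma_i\cap\{r_i>\eps_i\}}e^{-r_i}|\nabla^\perp r_i|^2\leq C\eps_i^2,
\end{equation}
where $r_i$ is the distance to $p_i$.

\emph{Step 1: all limits are unions of planes.} Take any $x_i$ and $S_i$ as in Lemma~\ref{lem:links}. By Lemma~\ref{lem:mass}, $S_i\Sigma_i$ subconverges to a stationary integral varifold $W$ in $\HH^4$. It satisfies \eqref{eq:mass} with right side $\Lambda_p(C_1)+\Lambda_p(C_2)$. By Lemma~\ref{lem:barrier}, its asymptotic boundary lies in $C_1\cup C_2$.

We claim that $W$ is almost everywhere tangent to the geodesics issuing from some $q\in\overline\BB$. If at most one $C_j$ is a circle, take any $q\in\spt W$ and let $a\to0$ in \eqref{eq:mass}. The first term tends to at least $2\pi$, so the second vanishes. If both are circles, then \eqref{eq:deficit} and Lemma~\ref{lem:links}(a) give
\[
\eps_i^2e^{\dist(p_i,x_i)}\leq\frac{C\eps_i^2}{\rho(p_i)\rho(x_i)}\longrightarrow0.
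\]
The claim then follows from \eqref{eq:deficit} with $q=\lim S_ip_i$.

By stationarity, $W$ is the cone with vertex $q$ over a stationary $1$-varifold in a sphere or horosphere centered at $q$. That $1$-varifold is supported in the projection of $C_1\cup C_2$. Its multiplicity is constant on each arc between the crossing points, by the constancy theorem. The circles cross in independent directions, so balancing makes the multiplicity constant on each circle. A circle of positive multiplicity projects to a geodesic. Hence $W=m_1\Pi_1+m_2\Pi_2$. At a point lying on only one of the planes the visual length is less than $4\pi$, so $m_j\leq1$.

\emph{Step 2: the core is short.} Write the interior of the domain as $\{0<\im\zeta<\pi\}/l_i\mathbb Z$, so that $l_i$ is the length of the core geodesic in its complete hyperbolic metric. By the Ahlfors--Schwarz lemma, the parametrizations $u_i$ are uniformly Lipschitz for this metric.

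Suppose that $l_i\geq l>0$. Restrict $u_i$ to $(0,l)\times(0,\pi)$, and let $x_i$ be the image of the center of this rectangle. The maps $S_iu_i$ have bounded Euclidean energy by Lemma~\ref{lem:mass}. They subconverge, locally smoothly and weakly in $W^{1,2}$, to a conformal harmonic map $u$ into $\HH^4$. Its traces on the two horizontal sides lie in $C_1$ and $C_2$, so it is not constant. By Step 1 and analyticity its image lies in one plane, say $\Pi_1$. Thus $u$ is a bounded holomorphic or antiholomorphic function whose boundary values on one side lie in the finite set $C_1\cap C_2$. This contradicts the uniqueness theorem of F.\ and M.\ Riesz. So $l_i\to0$, and the image of the core has length tending to zero.

\emph{Step 3: the two halves.} Cut along the core, and let $\Sigma_i^j$ be the half that ends on $K_j$. For any $x_i$, the limits $W^j$ of $S_i\Sigma_i^j$ are stationary, and $W^1+W^2=W$. So each $W^j$ is a sum of whole planes.

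Regard $S_i\Sigma_i^j$ as a current in $\overline\BB$. By Lemma~\ref{lem:mass}, it subconverges to a current with boundary $C_j$ and no mass on $S^3$. If $C_j$ is a circle, it therefore lies in the closure of $\spt W^j$, and $W^j$ contains $\Pi_j$. Since $m_1,m_2\leq1$, we conclude that $W^j=\Pi_j$ in all cases. The base points were arbitrary, so Allard's theorem gives the graphical description away from the core.

Finally, take $x_i$ on the core. Each half connects the core to infinity, so $0\in\spt W^j$ by monotonicity. Lemma~\ref{lem:links}(b) now provides $t_i$.
\end{proof}

\section{The neck equations}\label{sec:neck}

We work with the metric $T_t^*g$, so that the neck is near the origin, and write $\Gamma$ for its Christoffel symbols. Near $B$,
\begin{equation}\label{eq:gamma}
|\Gamma(x)|\leq C(|x|+\delta).
\end{equation}
The part of the annulus in $B$ will be a harmonic map $U$ on
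\[
A_\tau=\{(z,w):zw=\tau^2,\ |z|\leq1,\ |w|\leq1\}.
\]
Set $\sigma=4\tau\log(1/\tau)$, and note that $\tau=o(\sigma)$. Let
\[
\mathbf a^0=\tfrac14(e_1-ie_2),\qquad\mathbf b^0=\tfrac14(e_1-ie_3),\qquad n^0=\pm e_4/\sqrt8.
\]
The model for $U$ is the Hoffman--Osserman catenoid
\begin{equation}\label{eq:model}
2\re(\mathbf a^0z+\mathbf b^0w)+\tau n^0\log|z/w|.
\end{equation}
It is conformal and harmonic in $\R^4$. It is embedded, because its last coordinate determines $|z|$ and each circle maps to an ellipse.

The unknowns are $t$, $\tau$ and
\[
X=(v_1,v_2,n)\in W^{2,4}(\DD,\R^4)^2\times\R^4,
\]
where $\DD$ is the unit disc. We take $X$ near $X^0=(2\re(\mathbf a^0z),2\re(\mathbf b^0w),n^0)$, for one choice of sign. Recall that $W^{2,4}\subset C^{1,1/2}$. Write $\mathbf a=\partial_zv_1(0)$ and $\mathbf b=\partial_wv_2(0)$, and define on $A_\tau$
\begin{align*}
U_1&=v_1(z)+v_2(w)-v_2(0)+2\tau n\log|z|,\\
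U_2&=v_2(w)+v_1(z)-v_1(0)-2\tau n\log|w|.
\end{align*}
Then $U_1-U_2$ is the constant $v_1(0)-v_2(0)-\sigma n$. Fix a smooth cutoff $\chi$ that vanishes on $[0,1/2]$ and satisfies $\chi(s)+\chi(1/s)=1$.

The first group of equations is denoted $\cP=0$. For $v_1$ it consists of
\begin{equation}\label{eq:pde}
\Delta v_1+\chi(|z|/\tau)\,\Gamma(U_1)(\nabla U_1,\nabla U_1)=0\quad\text{in }L^4(\DD),
\end{equation}
with derivatives taken in $z$, and of three conditions on $|z|=1$ in the corresponding trace spaces:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U_1\in\partial B$;
\item the radial derivative of $U_1$ is tangent to $E_1(U_1|_{|z|=1})$;
\item the inner product of the radial and angular derivatives of $U_1$ has no Fourier modes of order at least two.
\end{enumerate}
The equations for $v_2$ are the same in the variable $w$. In (i)--(iii) we replace the other function, $v_2$ or $v_1$, by its radial mollification at scale $\tau/4$. This makes the equations $C^1$ in $\tau$. It does not change the solutions, since by \eqref{eq:pde} both functions are harmonic on the disc of radius $\tau/2$.

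Let $H=\langle z\partial_zU_1,z\partial_zU_1\rangle$, where the ambient metric is extended complex bilinearly. For $k=-1,0,1$, let $H_k$ be the average of $\tau^{-2}H(\tau\zeta)\zeta^{-k}$ against a fixed smooth radial probability density supported in $\{1/2<|\zeta|<2\}$. The second group, $\cQ=0$, consists of twelve real equations:
\begin{gather}
v_1(0)-v_2(0)-\sigma n=0,\qquad H_{-1}=H_0=H_1=0,\label{eq:finite}\\
v_1(0)\cdot e_1=0,\qquad\im(\mathbf a\cdot e_1)=0.\label{eq:gauge}
\end{gather}
The conditions \eqref{eq:gauge} fix the choice of $t$ and the rotation of $A_\tau$.

\begin{lemma}\label{lem:chart}
A solution with $X-X^0$, $\mu$ and $\tau$ small determines an immersed annulus filling $L_{\eps,\psi}$. Conversely, let $\Sigma_i$ be annuli satisfying the conclusion of Proposition~\ref{prop:degenerate}. Along a subsequence they arise from solutions with $t-t_i\to0$, $\tau\to0$ and $X\to X^0$.
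\end{lemma}

\begin{proof}
For a solution, $U:=U_1=U_2$. Adding the two equations \eqref{eq:pde} and using conformal invariance shows that $U$ is a harmonic map. So $H=\sum h_kz^k$ is holomorphic. Condition (iii) on the two circles says that
\[
h_k=\overline{h_{-k}},\qquad\tau^{2k}h_k=\tau^{-2k}\overline{h_{-k}}\qquad(k\geq2).
\]
These coefficients therefore vanish, and the other three vanish by \eqref{eq:finite}. Hence $U$ is conformal. Also
\begin{equation}\label{eq:gauss}
z\partial_zU=\mathbf a^0z-\mathbf b^0w+\tau n^0+O\bigl(\norm{X-X^0}(|z|+|w|)\bigr).
\end{equation}
The vectors $\mathbf a^0,\mathbf b^0,n^0$ are independent, so $U$ is an immersion. By (ii) it joins the two exterior surfaces in a $C^1$ fashion, and the union is smooth by elliptic regularity.

For the converse, the part of $T_{t_i}^{-1}\Sigma_i$ outside $B$ consists of two surfaces $E_j(\gamma)$. The part inside is an annulus, which we parametrize conformally by $U:A_\tau\to B$. By the graphical convergence, $\tau\to0$. As a function of $z$, or of $w$, the map $U$ converges smoothly on $\overline\DD\setminus\{0\}$ to an oriented conformal parametrization of $P_1\cap B$, or of $P_2\cap B$, that fixes the origin.

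We first show that
\begin{equation}\label{eq:decay}
|z\partial_zU|\leq C\varrho,\qquad\varrho:=|z|+|w|.
\end{equation}
Write $z=\tau e^{s+i\theta}$, and let $m(s)$ be the maximum of $|\partial_\theta U|$ over $\theta$. By conformality, $m$ controls the whole cylindrical gradient, and $|\Delta U|\leq Cm^2$. Green's formula for the nonzero Fourier modes gives
\[
m(s)\leq C\varrho(s)+C\int e^{-|s-s'|}\bigl(1+|s-s'|^{-1/2}\bigr)m(s')^2\,ds'.
\]
By the Ahlfors--Schwarz lemma, $m$ is small far from the ends of the cylinder. So $m^2\leq\kappa m+C_\kappa\varrho^2$ for every $\kappa>0$. Taking the supremum of $m/\varrho^{3/4}$ and absorbing gives $m\leq C\varrho^{3/4}$. Inserting this bound into the integral gives \eqref{eq:decay}.

By \eqref{eq:decay}, the functions $\chi(|z|/\tau)\Delta_zU$ and $\chi(|w|/\tau)\Delta_wU$ are uniformly bounded on $\DD$. Subtract their Newtonian potentials from $U$. What remains is harmonic on $A_\tau$. It is therefore the sum of a harmonic function of $z\in\DD$, a harmonic function of $w\in\DD$, and a term $2\tau n\log|z|$. This determines $X$ with $U=U_1=U_2$, and it satisfies $\cP=0$ and \eqref{eq:finite}. Computing the flux through $|z|=\tau$ with \eqref{eq:decay} shows that $n$ is bounded. The Laplacians of $v_j$ converge in $L^4$, and their boundary values converge smoothly. So $v_1$ and $v_2$ converge in $W^{2,4}$ to the limit parametrizations.

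Rotate $A_\tau$ so that $\mathbf a\cdot e_1>0$. Then $\mathbf a\to\mathbf a^0$ and $\mathbf b\to e^{i\vartheta}\mathbf b^0$ for some $\vartheta$. In the limit the equations $H_k=0$ say that $n$ is orthogonal to $P_1$ and $P_2$, and that $|n|^2=e^{i\vartheta}/8$. Hence $X\to X^0$.

It remains to arrange the first equation in \eqref{eq:gauge}. For a small fixed $\kappa$, the same construction with $t=t_i\pm\kappa$ gives $v_1(0)\to\ell(\mp\kappa)$. Since $v_1(0)$ is continuous in $t$, the equation holds for some $t=t_i+o(1)$.
\end{proof}

The equations extend to $\tau=0$. There $U_j=v_j$, the cutoff is $1$, and
\[
H_0=\langle n,n\rangle-2\langle\mathbf a,\mathbf b\rangle,\qquad H_1=2\langle n,\mathbf a\rangle,\qquad H_{-1}=-2\langle n,\mathbf b\rangle,
\]
with the metric evaluated at $v_1(0)$. When $\tau=\eps=\delta=0$, the point $X^0$ is a solution. Let $\cP'$ and $\cQ'$ be the derivatives in $X$ at that solution. Let $Y_t=(0,\rho\,(\Phi\circ T_t)e_4,0)$, where the middle entry is evaluated along $2\re(\mathbf b^0w)$. Let $\mathbf n$ be the vector in the target of $\cQ$ whose entry is $n^0$ in the first equation of \eqref{eq:finite} and zero elsewhere.

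\begin{lemma}\label{lem:expansion}
Write $X=X^0+Y$ and $\eta=\norm Y+\mu+\sigma$. As $\eta\to0$, uniformly in $t$ and $g$,
\begin{equation}\label{eq:expansion}
\cP=\cP'(Y-\eps Y_t)+o(\eta),\qquad\cQ=\cQ'Y-\sigma\mathbf n+o(\eta).
\end{equation}
If $t$, $\norm Y/\eps$ and $\log(\sigma/\eps)$ stay bounded, the remainders are $o(\eps)$ in $C^1$ as functions of $(Y/\eps,t,\sigma/\eps)$.
\end{lemma}

\begin{proof}
Suppose first that $\tau=0$. By Lemma~\ref{lem:discs}(a) and (b), $X^0+\eps Y_t$ solves $\cP=0$ up to $O(\mu^2)$. Both claims then follow from Taylor's theorem and the dependence on parameters in Lemma~\ref{lem:discs}(b).

Let $\cE$ be the difference between the equations at $\tau$ and at $0$, with the term $\sigma\mathbf n$ left out. Since $\tau=o(\sigma)$, and $\sigma\partial_\sigma$ is comparable to $\tau\partial_\tau$, it suffices to prove
\begin{equation}\label{eq:E}
\norm\cE+\norm{\tau\partial_\tau\cE}+\norm{\partial_t\cE}\leq C\tau+C\tau^{1/2}(\norm Y+\delta),\qquad\norm{D_Y\cE}\leq C\tau^{1/2}.
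\end{equation}
The bound on $\partial_t\cE$ is needed only for bounded $t$.

Consider \eqref{eq:pde}. On $\{|z|\geq\tau/2\}$, the definition of $U_1$ and \eqref{eq:gamma} give
\begin{gather*}
|U_1-v_1|\leq C\tau(1+|\log|z||),\qquad|\nabla(U_1-v_1)|\leq C\tau/|z|,\\
|\Gamma(U_1)|+|\Gamma(v_1)|\leq C(|z|+\sigma+\norm Y+\delta).
\end{gather*}
On this set $\tau/|z|$ has $L^4$ norm $O(\tau^{1/2})$. The same is true of $1-\chi(|z|/\tau)$ on $\DD$. As $\tau^{1/2}\sigma\leq C\tau$, we obtain the bounds for $\cE$ and $D_Y\cE$. The operator $\tau\partial_\tau$ produces terms of the same kind and one new term, bounded by $C\tau^2|z|^{-2}|w|\,|\nabla^2v_2(w)|$. Changing variables to $w$, where $|w|\leq2\tau$, shows that its $L^4$ norm is $O(\tau)$. The operator $\partial_t$ falls only on $\Gamma$, and $\partial_t\Gamma=O(\delta)$.

In the boundary conditions, $U_j-v_j$ is $O(\tau)$ with all derivatives near the unit circle, and so are its derivatives in $Y$ and $\log\tau$. In the first equation of \eqref{eq:finite}, the error is $\sigma(n-n^0)$.

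For $H_k$ we use that the maps in $X^0$ are linear. As functions of $\zeta$, the differences $\partial_zv_1(\tau\zeta)-\mathbf a$ and $\partial_wv_2(\tau/\zeta)-\mathbf b$ are $O(\tau^{1/2}\norm Y)$ in $W^{1,4}$, and this also controls their derivatives in $\log\tau$. On the same annulus $|U_1-v_1(0)|\leq C\sigma$. By \eqref{eq:gamma}, the metric there differs from its value at $v_1(0)$ by $O(\sigma(\sigma+\norm Y+\delta))$. Since $\sigma\leq C\tau^{1/2}$, these terms and their derivatives satisfy \eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:linear}
The operator $(\cP',\cQ')$ is injective, with closed range of codimension two. The system
\[
\cP'(Y-\eps Y_t)=0,\qquad\cQ'Y=\sigma\mathbf n
\]
has a solution exactly when
\begin{equation}\label{eq:balance}
\eps\phi'(t)=0,\qquad\sigma n^0+\tfrac12\eps\phi(t)e_4=0.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\cP'$ does not involve $n$, and it acts on the two discs separately. It splits into parts normal and tangent to $P_j$. The normal part is $\Delta-2$ on $P_j\cap B$, together with the jump in normal derivative against the bounded exterior solution. This is a coercive problem on $P_j$, so it is invertible.

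Write a tangential variation as a vector field $\omega(z)$ on $\DD$. The linearized Hopf differential is $q\,dz^2$, where $q$ is a positive multiple of $\overline{\partial_{\bar z}\omega}$. The tangential part of $\cP'$ prescribes $\partial_{\bar z}q$ in $\DD$. On the circle it prescribes $\re(\bar z\omega)$ and the modes of order at least two of $\im(z^2q)$. By Fourier series these data determine $q$ uniquely. The remaining Riemann--Hilbert problem for $\omega$ is always solvable, and its kernel consists of the M\"obius fields $\omega=p+i\vartheta z-\bar pz^2$. Thus $\cP'$ is onto, and its kernel has the ten real coordinates $(p_1,\vartheta_1,p_2,\vartheta_2,\dot n)$.

Now let $Y$ be $\eps Y_t$ plus an element of this kernel. The first three components of the first equation in \eqref{eq:finite}, together with \eqref{eq:gauge}, give $p_1=p_2=0$ and $\vartheta_1=0$. The equation for $H_1$ gives $\dot n_1=\dot n_2=0$. The equation for $H_0$ reads $n^0\cdot\dot n=i\vartheta_2/16$, so $\dot n_4=\vartheta_2=0$. The imaginary part of the equation for $H_{-1}$ determines $\dot n_3$. These ten equations are thus invertible on the kernel.

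Two equations are left. The second entry of $Y_t$ has value $\frac12\phi(t)e_4$ at $w=0$, and the real part of its $w$-derivative there is $\frac14\phi'(t)e_4$. So the real part of the equation for $H_{-1}$ and the last component of the first equation in \eqref{eq:finite} are nonzero constant multiples of the two equations in \eqref{eq:balance}.
\end{proof}

\begin{proposition}\label{prop:glue}
Suppose that $\phi'(t_0)=0$ and $\phi(t_0)\phi''(t_0)\neq0$. Choose the sign of $n^0$ opposite to that of $\phi(t_0)$. For small $\eps$, the equations $\cP=\cQ=0$ have exactly one solution for which $(Y/\eps,t,\sigma/\eps)$ lies in a fixed small neighborhood of the solution of the linear system with $t=t_0$. It depends continuously on $\psi$ and $g$. The resulting annulus is immersed and nondegenerate, and has self-intersection number one.
\end{proposition}

\begin{proof}
Divide the equations by $\eps$. By Lemma~\ref{lem:expansion}, they converge in $C^1$ to the system of Lemma~\ref{lem:linear} in the variables $(Y/\eps,t,\sigma/\eps)$. That system has a zero with $t=t_0$ and $\sigma/\eps=\sqrt2\,|\phi(t_0)|$. Its derivative there is invertible because $\phi''(t_0)\neq0$. The inverse function theorem gives existence, uniqueness and continuity, and shows that the derivative of $(\cP,\cQ)$ in $(X,t,\tau)$ is invertible at the solution. Let $\Sigma$ be the annulus given by Lemma~\ref{lem:chart}.

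Let $\xi$ be a bounded normal Jacobi field on $\Sigma$. The surfaces $\Sigma_s=\exp(s\xi)$ have mean curvature $O(s^2)$ uniformly. For $(s,t)$ near its initial value, cut $T_t^{-1}\Sigma_s$ along $\partial B$, parametrize the inner annulus conformally, and decompose it as in the proof of Lemma~\ref{lem:chart}. The resulting $(X,\tau)$ is $C^1$ in $(s,t)$, by smooth dependence of the uniformization. It solves all the equations up to $O(s^2)$, except for the first one in \eqref{eq:gauge}. In some nonzero direction $(\dot s,\dot t)$ that equation also holds to first order. Invertibility forces $\dot X=0$, $\dot\tau=0$ and $\dot t=0$. So $\dot s\neq0$, and $\xi$ vanishes on the inner annulus. By unique continuation, $\xi=0$.

Finally, fix a small ball $B'$ about $\ell(t_0)$ whose closure contains no point $\ell(t)$ with $\phi(t)=0$. In $B'$ the discs $D_1$ and $D_2$ are at distance at least $c\eps$. Outside $B'$, the annulus consists of two embedded sheets that are $o(\eps)$-close to $D_1$ and $D_2$, because $\tau=o(\eps)$. These contribute $D_1\cdot D_2=1$ to the self-intersection number.

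For an immersed surface in a ball with embedded framed boundary, twice the self-intersection number plus the relative normal Euler number equals the linking number of the boundary with its push-off. Frame the boundary of $\Sigma\cap B'$ by $e_4$. This linking number is zero, as it is for the two disjoint discs. The same holds for the model \eqref{eq:model}. The model is embedded, so its Euler number is zero. By \eqref{eq:gauss}, the tangent planes of $\Sigma\cap B'$ are uniformly close to those of the model, so its Euler number is zero too. Hence $B'$ contributes nothing.
\end{proof}

\section{Counting the annuli}\label{sec:count}

The results of the last two sections combine to give a complete list.

\begin{proposition}\label{prop:count}
Suppose that $\phi\phi''\neq0$ at every critical point of $\phi$. For all small $\eps$ and every $\eps^6$-close metric, the non-embedded annuli filling $L_{\eps,\psi}$ are exactly those of Proposition~\ref{prop:glue}, one for each critical point of $\phi$.
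\end{proposition}

\begin{proof}
There are finitely many critical points. Their annuli are not embedded, and they are distinct because their necks are in different places. Suppose that there is a further non-embedded annulus for a sequence $\eps\to0$. By Proposition~\ref{prop:degenerate} and Lemma~\ref{lem:chart}, a subsequence arises from solutions with $\eta\to0$. Since $\norm{\eps Y_t}\leq C\mu$, Lemmas~\ref{lem:expansion} and~\ref{lem:linear} give
\[
\norm Y\leq C(\mu+\sigma),\qquad\sigma n^0+\tfrac12\eps\phi(t)e_4=o(\eta),\qquad\eps\phi'(t)=o(\eta).
\]
The first two relations give $\eta=O(\mu)$. The third then reads $\phi'(t)=o(\cosh t)$. Hence $t$ stays bounded and subconverges to a critical point $t_0$. It follows that $(Y/\eps,t,\sigma/\eps)$ converges to the solution of the linear system at $t_0$. This contradicts the uniqueness in Proposition~\ref{prop:glue}.
\end{proof}

\begin{lemma}\label{lem:choice}
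For every $k\geq0$ there is a $\psi$ as in \eqref{eq:psi} such that $\phi$ has exactly $2k$ critical points, with $\phi\phi''<0$ at each. For $g=g_0$ and small $\eps$, any two of the corresponding annuli are joined by a path of immersed nondegenerate annuli filling Hopf links.
\end{lemma}

\begin{proof}
Put $x=\tanh(t/2)$. The $m$th function in \eqref{eq:phi} is
\[
\phi_m(x)=x^m\Bigl(m+\frac{1+x^2}{1-x^2}\Bigr)=(m+1)x^m+O(x^{m+2}).
\]
Let $N=2k+1$ and $p(x)=\prod_{j=-k}^k(x-j)=\sum p_mx^m$. Take $c_m=s^{N-m}p_m/(m+1)$ with $s>0$ small. Then \eqref{eq:psi} holds. As $s\to0$, the function $\phi$ tends to $\phi_N/(N+1)$, whose derivative vanishes only at $x=0$, to order $2k$. Also $s^{-N}\phi(sx)\to p(x)$ locally uniformly in $\mathbb C$. By Hurwitz's theorem, $\phi$ has exactly $2k$ critical points. They correspond to those of $p$, at which $pp''<0$.

For the second claim, consider cosine polynomials of degree at most $N+4$. With $q(x)=\sum c_mx^m$, we have
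\[
\phi=xq'+\frac{1+x^2}{1-x^2}\,q,\qquad\psi(0)=q(1),\qquad\psi(\pi)=q(-1).
\]
By Hermite interpolation, the five functionals $\phi(t),\phi'(t),\phi''(t),\psi(0),\psi(\pi)$ are independent for each $t$. So the pairs $(\psi,t)$ satisfying \eqref{eq:psi} and
\[
\phi'(t)=0,\qquad\phi(t)>0>\phi''(t)
\]
form an open subset of a vector bundle over $\R$ with nonempty convex fibers. This set is path connected. Proposition~\ref{prop:glue} applies uniformly along a compact path in it. Thus the annuli at the positive maxima of $\phi$ are joined to one another.

Our $\phi$ is odd. The isometry $-\mathrm{id}$ preserves the oriented link $L_{\eps,\psi}$, and it exchanges the annuli at the positive maxima with those at the negative minima. It is joined to the identity in $SO(4)$, which supplies the remaining paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\psi$ from Lemma~\ref{lem:choice} and fix a small $\eps$. For an $\eps^6$-close metric on $\BB$, Propositions~\ref{prop:glue} and~\ref{prop:count} give exactly $2k$ non-embedded annuli, and they satisfy (a) and (b). For $g_0$ they have equal Morse index by Lemma~\ref{lem:choice}. We can join $g$ to $g_0$ by interpolating the inverse metrics linearly, at the cost of a fixed factor in $\delta$, which affects none of the estimates. The annuli stay nondegenerate along this path, so (c) holds as well.

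Next let $L$ be $C^2$-close to $L_{\eps,\psi}$. Choose a diffeomorphism of $S^3$, $C^2$-close to the identity, that takes $L_{\eps,\psi}$ to $L$. Mollify its displacement at scale $\rho$, cut it off, and project radially. This gives a diffeomorphism $F$ of $\overline\BB$ that preserves $\rho$, is $C^2$-close to the identity, and has $\rho^{m-2}|\partial^mF|$ small for $2\leq m\leq11$. If $g$ is $\eps^6/2$-close, then $F^*g$ is $\eps^6$-close. So the conclusions hold for a $C^2$-neighborhood of $L_{\eps,\psi}$.

Finally consider $M$. Near a point of the given boundary ball, the normal form of \cite[Lemma~5.2]{GL} gives coordinates in which $g=y_0^{-2}(dy_0^2+h_{y_0})$, with the boundary metric Euclidean at the origin. Under dilation of the coordinates, $y_0^2g$ converges smoothly to the Euclidean metric on $\{|y|\leq2R\}$, where $R$ comes from Proposition~\ref{prop:confine}. Interpolate to the hyperbolic metric on $\{R\leq|y|\leq2R\}$. Identify the half-space with $\BB$ by a hyperbolic isometry that respects the orientations and places $L_{\eps,\psi}$ in $\{|y|<1\}$. For a large enough dilation, the resulting metric on $\BB$ is $\eps^6/2$-close. By Proposition~\ref{prop:confine}, all fillings of links near $L_{\eps,\psi}$ lie in $\{|y|<R\}$, both in $M$ and in $\BB$. The two metrics agree there, so the fillings are the same.
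\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fine}]
Take $g=g_0$, and let $\mathcal U_k$ be a small neighborhood of $L_{\eps,\psi}$ consisting of the normal graphs in a $C^2$ ball. By Lemma~\ref{lem:discs}(c), the annuli in Lemma~\ref{lem:choice} belong to Fine's moduli space. The same is true of the annuli for any $C^{2,\alpha}$ link in $\mathcal U_k$. Indeed, let $\gamma$ be a component with unit speed in half-space coordinates, and mollify it at scale $y_0$ by an even kernel of second moment one. This gives a $C^{2,\alpha}$ surface
\[
y'=\gamma+\tfrac12y_0^2\gamma''+O(y_0^{2+\alpha})
\]
with mean curvature $O(y_0^{1+\alpha})$. The end of the annulus is a small normal graph over this surface near infinity, and the weighted estimate in Lemma~\ref{lem:discs}(c) applies.

At an immersed surface, an element of $\ker d\beta$ is a bounded normal Jacobi field. So nondegenerate annuli are regular points of $\beta$. Along a path of regular points, the sign defined by any orientation of the determinant line is constant. By Lemma~\ref{lem:choice} and continuity in the link, all $2k$ annuli have the same sign. Every other annulus is embedded, so the count is $\pm2k$.

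Fine grades his moduli space by a self-linking number. It is constant on components, and on immersed surfaces it is twice the self-intersection number, up to a sign convention. By \cite[Sections~1.2 and~1.3]{Fine}, $\beta$ is Fredholm of index zero and is proper away from the closed set of bad links. Its degree in each grading is therefore constant along any isotopy that avoids them. Since $\pm2k\neq\pm2k'$, there is no such isotopy from $\mathcal U_k$ to $\mathcal U_{k'}$.
\end{proof}

\begin{remark}
Equation \eqref{eq:balance} shows where the expected codimension goes wrong. The size of the neck is determined by a critical value of $\phi$. This value vanishes when the two discs touch along a common tangent line, which is a single condition. The tangent planes of \eqref{eq:model} form a conic in the Grassmannian $S^2\times S^2$, so the twistor lift of a shrinking neck converges to a twistor fiber. This is the type of degeneration that was expected in \cite[Section~1.3]{Fine} to have codimension four.
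\end{remark}

\begin{remark}\label{rem:scope}
Our links have two components, and our counts change by even numbers. We do not prove that counts of positive genus fail to be invariant for knots, or that counts modulo two fail to be invariant. We note only that the formula for knots stated in \cite{SU} needs a correction in positive genus for an elementary reason. It equates the count in genus $\gamma$ and self-intersection number $d$ with the coefficient of $z^{2\gamma}a^{2(\gamma+d)}$ in the HOMFLYPT polynomial. For $(\gamma,d)=(1,0)$, this coefficient is $1$ for one trefoil and $0$ for its mirror image, whereas a reflection identifies the two sets of surfaces.
\end{remark}

\end{document}
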